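\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathbb{X}_{\bullet}}
\newcommand{\Zl}{\mathbb{Z}_{\ell}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\Fl}{\mathbb{F}_{\ell}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\pH}{{}^{p}\mathrm{H}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\TT}{\mathbin{\tilde{\times}}}
\newcommand{\TB}{\mathbin{\tilde{\boxtimes}}}

\begin{document}

\title[Integral Geometric Satake by Localization]{The Integral Geometric Satake Equivalence in Mixed Characteristic by Torus Localization}
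\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$, and let $G$ be a connected reductive group over the integers of a totally ramified finite extension of $W(k)[1/p]$. A theorem of J.~Yu identifies the Satake category of $G$, with coefficients in $\Zl$ or $\Fl$ for $\ell\neq p$, with the category of representations of the dual group. We prove it by writing down the action of the dual group on cohomology, using localization to the fixed points of a torus. The proof uses neither the rational nor the equal characteristic equivalence, and it needs no fusion product, commutativity constraint or Tannakian reconstruction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main Result}
Fix an algebraically closed field $k$ of characteristic $p>0$ and a prime $\ell\neq p$. Let $\OO$ be the ring of integers in a totally ramified finite extension of $W(k)[1/p]$, and let $G$ be a connected reductive group over $\OO$, with Witt vector affine Grassmannian $Gr_G$. For $\Lambda=\Zl$ or $\Fl$, convolution makes the category $P_{L^+G}(Gr_G,\Lambda)$ of equivariant perverse sheaves monoidal. Write $\hat G_\Lambda$ for the split reductive group over $\Lambda$ dual to $G$, and $\Rep(\hat G_\Lambda)$ for the category of its representations on finitely generated $\Lambda$-modules. We give a new proof of the following theorem of Yu \cite{Yu}, for every $G$ and every $\ell\ne p$.

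\begin{thm}\label{main}
Total cohomology lifts to an equivalence of monoidal categories
$P_{L^+G}(Gr_G,\Lambda)\simeq\Rep(\hat G_\Lambda)$.
\end{thm}

In equal characteristic the theorem is due to Mirkovi\'c and Vilonen \cite{MV}, after work of Lusztig, Ginzburg and Beilinson--Drinfeld. Zhu \cite{Zh} treated mixed characteristic with coefficients in $\bar{\mathbb Q}_\ell$; his commutativity constraint rests on a numerical identity deduced from the equal characteristic theorem. Yu builds a bialgebra over $\Zl$, obtains its commutativity from Zhu's work, and identifies its spectrum by the method of \cite[\S12]{MV} and the theory of quasi-reductive group schemes \cite{PY}. Fargues and Scholze \cite[Chapter VI]{FS} construct a fusion product using diamonds. Bando \cite{Ba} reduces to \cite{MV} through a family of affine Grassmannians joining the two characteristics. Van den Hove \cite{vdH} proves a motivic version for ramified groups; he makes cohomology monoidal without fusion, following \cite{ALRR}, and takes commutativity from \cite{FS}. Each of these proofs depends on first producing a symmetric monoidal category and then recognizing its Tannakian group.

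We bypass both steps. Let $A$ be the adjoint torus of $G$, and let $R=\HH_A^*(\mathrm{pt},\Zl)$, the polynomial ring on the simple roots. The equivariant cohomology of a sheaf decomposes in two ways: by weight functors and, once the roots are inverted, by fixed points. On the second decomposition, convolution, a first Chern class and the Weyl group are all easy to describe. Rewritten in terms of the first, they give respectively the monoidal structure, the Chevalley generators $e_i$ with their Serre relations, and the generators $f_i$. The formulas involve no denominators except roots, and roots are prime to $\ell$ in $R$. Hence the monoidal structure and all divided powers are defined over $\Zl$. This yields a monoidal functor to $\Rep(\hat G_{\Zl})$, which is then shown to be an equivalence.

Several ideas are borrowed. Weight functors, standard objects and projectives come from \cite{MV}. The use of the Chern class goes back to Ginzburg \cite{Gi}. The closest predecessor of our strategy is Vasserot \cite{Va}, who constructs the Chevalley generators over $\mathbb C$ by restriction to Levi subgroups and hard Lefschetz, and checks their relations case by case in rank two. Proposition \ref{split} and formula \eqref{chern} are due to Yun and Zhu \cite{YZ} in equal characteristic. Taking the equivalence as known, Riche \cite[\S5.2]{Ri} expresses the Weyl group action through root subgroups of the dual group, and Baumann, Kamnitzer and Knutson \cite{BKK} study the solution of the recursion \eqref{rec}; we use such formulas in the opposite direction. The rational cup product in \S6 is Zhu's \cite[\S2.3]{Zh}. Lemma \ref{closed} is essentially Chevalley's \cite{Ch}, and \cite[VI.11]{FS} also ends with a closed immersion argument. What we have not seen elsewhere is the use of localization to prove the relations and their integrality, and thereby the equivalence itself.

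\subsection{Organization of the paper}
Section 2 lists what we quote about $Gr_G$. Sections 3 and 4 contain standard material on convolution and weight functors, with proofs. The two decompositions of equivariant cohomology are set up in \S5. They give the monoidal structure in \S6 and the action of the dual group in \S7. The proof of Theorem \ref{main} is completed in \S8.

\subsection{Notations}
Let $\varpi$ be a uniformizer of $\OO$. As $\OO$ is strictly henselian, $G$ is split. Choose a split maximal torus $T$ and opposite Borel subgroups containing it, with unipotent radicals $U$ and $U^-$. Let $\X$ be the coweight lattice with its dominance order, let $\alpha_i$ and $\alpha_i^\vee$ be the simple roots and coroots, and put $d(\mu)=\langle2\rho,\mu\rangle$. We fix a pinning of $\hat G=\hat G_{\Zl}$, with torus $\hat T$. For dominant $\lambda$, the irreducible representation of $\hat G_{\Ql}$ of highest weight $\lambda$ is $V_\lambda$, and $V_\lambda(\mu)$ is its $\mu$-weight space. For an operator $e$ we put $e^{(r)}=e^r/r!$.

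We write $Gr=Gr_G=LG/L^+G$. A subset is \emph{bounded} if it meets finitely many $L^+G$-orbits. Complexes are constructible with bounded support, functors on them are derived, and Tate twists are trivialized. Coefficients are $\Zl$ unless stated otherwise. For sheaves and equivariant cohomology on perfect schemes see \cite[A.3]{Zh}.

\section{The Witt Vector Affine Grassmannian}

This section collects the geometric facts that we take from the literature, and introduces a torus and a line bundle.

By \cite{BS}, $Gr$ is an increasing union of perfections of projective varieties. Put $Gr_\lambda=L^+G\varpi^\lambda$ for dominant $\lambda$, and $S_\mu=LU\varpi^\mu$, $S^-_\mu=LU^-\varpi^\mu$ for $\mu\in\X$. The space $Gr\TT Gr=LG\times^{L^+G}Gr$ has a projection $pr_1$ and a multiplication $m$ to $Gr$, which together identify it with $Gr\times Gr$. Teichm\"uller lifts embed the perfection $\bar T$ of the special fibre of $T$ in $L^+T$.

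\begin{proposition}[{\cite[\S1.4, \S2.2, Propositions 2.3 and 2.5, Corollary 2.8]{Zh}}]\label{geom}\leavevmode
\begin{enumerate}
\item The $Gr_\lambda$ are the $L^+G$-orbits. They are perfectly smooth of dimension $d(\lambda)$, with connected stabilizers, and $\overline{Gr_\lambda}=\bigcup_{\lambda'\le\lambda}Gr_{\lambda'}$.
\item The $S_\mu$ partition $Gr$ into locally closed subsets, and $\bigcup_{\nu\le\mu}S_\nu$ is closed. For the cocharacter $2\rho^\vee$ of $\bar T$, the attracting and repelling sets of $\varpi^\mu$ are $S_\mu$ and $S^-_\mu$.
\item The intersection $S_\mu\cap Gr_\lambda$ has exactly $\dim V_\lambda(\mu)$ irreducible components, each of dimension $\langle\rho,\lambda+\mu\rangle$.
\item The map $m$ is stratified semismall for the strata $Gr_\lambda\TT Gr_{\lambda'}$.
\end{enumerate}
\end{proposition}

In \cite{Zh} these facts precede the equivalence and do not depend on it. Part (3) comes from a count of points, and is stated there for $\overline{Gr_\lambda}$; the boundary contributes only in smaller dimension. Translating (3) by the longest Weyl element shows that $S^-_\mu\cap Gr_\lambda$ has $\dim V_\lambda(\mu)$ components, each of \emph{codimension} $\langle\rho,\lambda+\mu\rangle$ in $Gr_\lambda$.

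The common kernel $\bar Z\subset\bar T$ of the roots is central in $LG$. So the groups
$$
A=\bar T/\bar Z\ \subset\ K=L^+G/\bar Z
$$
act on $Gr$. We identify characters of $A$ with their first Chern classes. Then $R=\HH^*_A(\mathrm{pt})$ is the polynomial ring over $\Zl$ on the $\alpha_i$, placed in degree $2$. Define
$$
q:\X\longrightarrow R,\qquad q(\mu)=\sum_{\text{roots }\alpha}\langle\alpha,\mu\rangle\,\alpha .
$$
This map is additive and Weyl equivariant. Since $\langle q(\mu),\mu\rangle=\sum\langle\alpha,\mu\rangle^2$, it is injective on the coroot lattice. The reflection $s_\alpha$ negates $q(\alpha^\vee)$, which is therefore a nonzero multiple of $\alpha$. We write $q(\alpha_i^\vee)=n_i\alpha_i$.

\begin{lemma}\label{det}
Every bounded closed $A$-stable subset of $Gr$ carries an $A$-equivariant line bundle $\mathcal L$ whose fibre at $\varpi^\mu$ has weight $q(\mu)$.
\end{lemma}

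\begin{proof}
Let $D$ be a perfect $k$-algebra. Bhatt and Scholze \cite[\S5]{BS} attach a line bundle on $\operatorname{Spec}D$ to each perfect complex over $W(D)$ that is acyclic after inverting $p$. The construction is functorial, multiplicative in triangles, and equal to the determinant on finite projective $D$-modules. Apply it to $\varpi^{-n}\mathfrak g/\mathrm{Ad}(g)\mathfrak g$, where $\mathfrak g=\operatorname{Lie}G$, the point $g$ varies in the given subset, and $n$ is large. The weight at $\varpi^\mu$ is $\sum_\alpha(n+\langle\alpha,\mu\rangle)\alpha=q(\mu)$.
\end{proof}

\section{The Satake Category}

Here we recall convolution and relate the two coefficient rings.

Put $\Sat=P_{L^+G}(Gr,\Zl)$. Let $pr_2:Gr\TT Gr\to[L^+G\backslash Gr]$ be the second projection, and set
$$
\F\TB\G=pr_1^*\F\otimes^Lpr_2^*\G,\qquad \F\star\G=m_*\,\pH^0(\F\TB\G).
$$
By Proposition \ref{geom}(4) and \cite[Lemma 4.3]{MV}, $m_*$ is t-exact on complexes constructible along the strata. Thus $\F\star\G\in\Sat$, and $\star$ is right exact in each variable. Its associativity constraint comes from $Gr\TT Gr\TT Gr$. The same definitions apply over $\Fl$.

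Call a perverse sheaf \emph{torsion-free} if multiplication by $\ell$ on it is injective. This property passes to subobjects and extensions.

\begin{lemma}\label{coeff}\leavevmode
\begin{enumerate}
\item If $\F,\G\in\Sat$ are torsion-free, then $\F\TB\G$ is perverse and $\F\star\G$ is torsion-free.
\item The functor $\F\mapsto\pH^0(\F\otimes^L\Fl)$ is monoidal. It restricts to an equivalence from the objects of $\Sat$ killed by $\ell$ to $P_{L^+G}(Gr,\Fl)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the triangle $\C\xrightarrow{\ell}\C\to\C\otimes^L\Fl$ and Nakayama's lemma, a complex $\C$ is perverse and torsion-free exactly when $\C\otimes^L\Fl$ is perverse. This applies to $\F\TB\G$, because external products over a field preserve perversity. Now apply $m_*$.

(2) Derived reduction commutes with $m_*(-\TB-)$, and both are right t-exact, so the functor is monoidal. Its right adjoint, restriction of scalars, is conservative and takes values in objects killed by $\ell$. The unit is $\F\to\F/\ell\F$, which is invertible on those objects. Hence the counit is invertible too.
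\end{proof}

\section{Weight Functors and Projective Objects}

In this section we prove the properties of weight functors that we need. Apart from the last lemma, the arguments are those of \cite[\S3, \S9]{MV}.

For $\F\in\Sat$ put
$$
\CT_\mu(\F)=\HH_c^{d(\mu)}(S_\mu,\F),\qquad\CT=\bigoplus_\mu\CT_\mu .
$$
Let $j_\lambda$ be the inclusion of $Gr_\lambda$. Equivariant sheaves on $Gr_\lambda$ are constant, as the stabilizers are connected.

\begin{proposition}\label{weight}
There is a natural isomorphism $\HH^n_c(S_\mu,\F)\cong\HH^n_{S^-_\mu}(Gr,\F)$, and these groups vanish for $n\ne d(\mu)$. The functor $\CT$ is exact and faithful.
\end{proposition}

\begin{proof}
The isomorphism is Braden's hyperbolic localization theorem \cite{Br}, \cite[Theorem B]{Ric}, which identifies compactly supported cohomology of the attracting set with cohomology supported in the repelling set. To apply it, embed the support of $\F$ in a perfect projective space by eigensections of an ample equivariant line bundle \cite{BS}. After composition with a power of Frobenius, the action of $\mathbb G_m$ comes from a linear action on ordinary projective space.

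The complex $j_\lambda^*\F$ lies in degrees $\le-d(\lambda)$, and $S_\mu\cap Gr_\lambda$ has dimension $(d(\lambda)+d(\mu))/2$. So the first group vanishes for $n>d(\mu)$. The complex $j_\lambda^!\F$ lies in degrees $\ge-d(\lambda)$, and $S^-_\mu\cap Gr_\lambda$ has codimension $(d(\lambda)+d(\mu))/2$. So the second group vanishes for $n<d(\mu)$, by purity. Exactness follows.

If $\F\ne0$, take $\lambda$ maximal with $Gr_\lambda$ in its support. Then $j_\lambda^*\F=N[d(\lambda)]$ for some module $N\neq0$. By Proposition \ref{geom}(3), $S_\lambda$ meets no other orbit of the support, and $\CT_\lambda(\F)=N$. Hence $\CT$ is faithful.
\end{proof}

In particular, $\F$ is torsion-free if and only if $\CT(\F)$ is free. For a finitely generated $\Zl$-module $N$, put
$$
\Delta_\lambda(N)=\pH^0(j_{\lambda!}N[d(\lambda)]),\qquad\nabla_\lambda(N)=\pH^0(j_{\lambda*}N[d(\lambda)]).
$$
We omit $N$ when it is $\Zl$. For a bounded closed union of orbits $Z$, let $\Sat_Z$ consist of the objects supported on $Z$. If $Gr_\lambda$ is open in $Z$, and $\F\in\Sat_Z$ has $j_\lambda^*\F=N[d(\lambda)]$, then adjunction factors the canonical map as
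\begin{equation}\label{adj}
\Delta_\lambda(N)\longrightarrow\F\longrightarrow\nabla_\lambda(N).
\end{equation}

\begin{lemma}\label{standard}
Both $\CT_\mu(\Delta_\lambda(N))$ and $\CT_\mu(\nabla_\lambda(N))$ are isomorphic to $N^{\oplus\dim V_\lambda(\mu)}$, naturally in $N$. In particular $\Delta_\lambda$ and $\nabla_\lambda$ are torsion-free, and $N\mapsto\nabla_\lambda(N)$ is exact.
\end{lemma}

\begin{proof}
By the vanishing in Proposition \ref{weight}, we may drop $\pH^0$ when computing these groups. They become $\HH_c^{n}(S_\mu\cap Gr_\lambda,N)$ and $\HH^{n}_{S^-_\mu\cap Gr_\lambda}(Gr_\lambda,N)$, with $n=d(\lambda)+d(\mu)$. Here $n$ is twice the dimension, respectively twice the codimension, so each group is a sum of copies of $N$ indexed by the irreducible components.
\end{proof}

\begin{lemma}\label{proj}
The category $\Sat_Z$ has enough projectives.
\end{lemma}

\begin{proof}
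Let $L^+G$ act on $Z$ through the jet group $L^hG$. The forgetful functor $D^b_{L^hG}(Z)\to D^b(Z)$ is a smooth pullback, so it has a left adjoint. Apply this adjoint to the extension by zero of $\Zl[-d(\mu)]$ from $S^-_\mu\cap Z$. The result $\C_\mu$ satisfies $\Hom(\C_\mu,\F[n])=\HH^{d(\mu)+n}_{S^-_\mu}(Gr,\F)$ for $\F\in\Sat_Z$. This vanishes for $n<0$, so $\C_\mu$ lies in perverse degrees $\le0$. Therefore $\bigoplus_\mu\pH^0(\C_\mu)$ represents the exact faithful functor $\CT$, and is a projective generator.
\end{proof}

\begin{lemma}\label{Keq}
Every object of $\Sat$ is $K$-equivariant, in a unique way.
\end{lemma}

\begin{proof}
The group $\bar Z$ acts trivially on $Gr$, so it acts on $\F$ by automorphisms. Its action on $\CT_\mu(\F)$ extends to the connected group $\bar T$, and is therefore trivial. As $\CT$ is faithful, $\bar Z$ acts trivially on $\F$, and the equivariant structure descends to $K$. It is unique because $K$ is connected.
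\end{proof}

\section{Equivariant Cohomology and Fixed Points}

We now decompose $\HH_A(\F):=\HH^*_A(Gr,\F)$ in two ways and compare the results.

Fix $\F\in\Sat$, and write $M_\mu=\CT_\mu(\F)$, placed in degree $d(\mu)$, and $M=\CT(\F)$. Call $J\subset\X$ an \emph{upper set} if $\nu\ge\mu\in J$ implies $\nu\in J$. Then $S_J=\bigcup_{\nu\in J}S_\nu$ is open. Put $M_J=\bigoplus_{\nu\in J}M_\nu$.

\begin{proposition}[{cf.\ \cite[Lemma 2.2]{YZ}}]\label{split}
There is a natural isomorphism of graded $R$-modules $\HH_A(\F)=M\otimes R$, under which $\HH^*_{A,c}(S_J,\F)$ maps isomorphically onto $M_J\otimes R$ for every upper set $J$. Forgetting equivariance maps $M$ isomorphically onto $\HH^*(Gr,\F)$.
\end{proposition}

\begin{proof}
By Proposition \ref{weight}, the Leray spectral sequence gives $\HH^*_{A,c}(S_\mu,\F)=M_\mu\otimes R$. The cosets of the coroot lattice cut $Gr$ into open and closed pieces, on each of which $d(\mu)$ has constant parity. So all connecting maps vanish when we add the strata $S_\nu$ one at a time. Thus $\HH^*_{A,c}(S_J,\F)$ injects into $\HH_A(\F)$, and is filtered with quotients $M_\nu\otimes R$ for $\nu\in J$.

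Take $J=\{\nu\ge\mu\}$. Since $d(\nu)>d(\mu)$ for $\nu>\mu$, restriction identifies $\HH^{d(\mu)}_{A,c}(S_J,\F)$ with $M_\mu$. This embeds $M_\mu$ in $\HH_A(\F)$, and these embeddings split all the filtrations. The same argument applies compatibly to ordinary cohomology.
\end{proof}

Let $\delta\in R$ be the product of the positive roots, and put $R'=R[1/\delta]$. Each root is primitive in the root lattice, so the prime element $\ell$ of $R$ does not divide $\delta$. This is why we use $A$ rather than $\bar T$. It follows that $R'$ is faithfully flat over $\Zl$, and that
\begin{equation}\label{gauss}
R[1/\ell]\cap R'=R .
\end{equation}
The localization theorem holds integrally, in the following form.

\begin{lemma}\label{loc}
Let $Y$ be a bounded, locally closed, $A$-stable subset of a power of $Gr$, and let $\C\in D^b_A(Y)$. Then restriction gives
$$
\HH^*_{A,c}(Y,\C)[1/\delta]\cong\bigoplus_{y\in Y^A}\HH^*_A(\C_y)[1/\delta],
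$$
and $Y^A$ consists of the points of $Y$ of the form $(\varpi^{\mu_1},\dots,\varpi^{\mu_n})$.
\end{lemma}

\begin{proof}
Translation by $\varpi^\mu$ identifies $Gr_U$ with $S_\mu$ equivariantly. Filter $U$ by $T$-stable normal subgroups $U_j$ such that each $U_{j}/U_{j+1}\cong\mathbb G_a$ is a root group. A point of $Gr_{U_j}\setminus Gr_{U_{j+1}}$ has nonzero image $\sum_{r<0}[x_r]\varpi^r$ in $Gr_{\mathbb G_a}$. Sort the points by $j$ and by the least $r$ with $x_r\neq0$. In this way the complement in $Y$ of the listed points is cut into finitely many $A$-stable locally closed pieces, each with an invertible function whose weight is a root. Such a piece has no fixed point, and that root is zero in its equivariant cohomology. By the long exact sequences, a power of $\delta$ kills $\HH^*_{A,c}(Y\setminus Y^A,\C)$.
\end{proof}

Let $\F_\mu$ be the stalk at $\varpi^\mu$, and put $L_\mu=L_\mu(\F)=\HH_A^*(\F_\mu)[1/\delta]$. The last two results give $M\otimes R'=\bigoplus_\mu L_\mu$, and more precisely
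\begin{equation}\label{tri}
M_J\otimes R'=\bigoplus_{\nu\in J}L_\nu\qquad\text{for every upper set }J.
\end{equation}
Comparing $J=\{\nu\ge\mu\}$ with $J=\{\nu>\mu\}$ shows that $L_\mu\cong M_\mu\otimes R'$. If $\F$ is torsion-free, then $L_\mu$ is free over $R'$, and $\HH_A(\F)$ is a submodule of $\bigoplus L_\mu$.

\section{The Monoidal Structure on Cohomology}

At the fixed points, the monoidal structure is the K\"unneth isomorphism. We show in this section that it has no denominators.

\begin{proposition}\label{monoidal}
On torsion-free objects, $\CT$ is a monoidal functor to $\X$-graded $\Zl$-modules. After extension of scalars to $R'$, its structure map sends $L_\mu(\F)\otimes L_\nu(\G)$ into $L_{\mu+\nu}(\F\star\G)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{coeff}(1) and \ref{Keq}, $\HH_A(\F\star\G)=\HH^*_A(Gr\TT Gr,\F\TB\G)$. The fixed points of $Gr\TT Gr$ are the classes of the pairs $(\varpi^\mu,\varpi^\nu)$, and $m$ sends such a point to $\varpi^{\mu+\nu}$. Since $\varpi^\mu\in LG$ commutes with $\bar T$, the stalk of $\F\TB\G$ there is $\F_\mu\otimes^L\G_\nu$, with the diagonal action of $A$.

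For $\C\in D^b_A(\mathrm{pt})$, consider the cup product
$$
L_\mu(\F)\otimes_{R'}\HH^*_A(\C)[1/\delta]\longrightarrow\HH_A^*(\F_\mu\otimes^L\C)[1/\delta].
$$
Both sides are cohomological in $\C$, because $L_\mu(\F)$ is free. The map is bijective for the generator $\C=\Zl$, hence for all $\C$. Lemma \ref{loc} now gives a natural graded isomorphism
$$
\theta:\HH_A(\F)[1/\delta]\otimes_{R'}\HH_A(\G)[1/\delta]\xrightarrow{\ \sim\ }\HH_A(\F\star\G)[1/\delta],
$$
which sends $L_\mu\otimes L_\nu$ into $L_{\mu+\nu}$. It is clearly unital. It is associative because, at each fixed point of $Gr\TT Gr\TT Gr$, both composites are the triple cup product.

We claim that $\theta(a\otimes b)\in\HH_A(\F\star\G)$ for all $a\in\HH_A(\F)$ and $b\in\HH_A(\G)$. Suppose first that $b$ comes from $b'\in\HH^*_K(Gr,\G)$. Using $pr_2:[A\backslash(Gr\TT Gr)]\to[K\backslash Gr]$, form the class $pr_1^*a\cup pr_2^*b'\in\HH_A(\F\star\G)$. It agrees with $\theta(a\otimes b)$ at every fixed point, which proves the claim in this case.

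The space $K/A$ has the cohomology of the flag variety, which is generated rationally by the image of $R$. By Leray--Hirsch, the classes $b$ just considered span $\HH_A(\G)[1/\ell]$ over $R[1/\ell]$. So for arbitrary $b$, the coordinates of $\theta(a\otimes b)$ in a basis of the free $R$-module $\HH_A(\F\star\G)$ lie in $R[1/\ell]$. They also lie in $R'$, and \eqref{gauss} proves the claim.

Now let $a\in\CT_\mu(\F)$ and $b\in\CT_\nu(\G)$. By \eqref{tri} and the claim, $\theta(a\otimes b)$ lies in $\bigoplus_{\lambda\ge\mu+\nu}\CT_\lambda(\F\star\G)\otimes R$. Its degree is $d(\mu+\nu)$, so it lies in $\CT_{\mu+\nu}(\F\star\G)$. Thus $\theta$ is the extension of scalars of a graded map $\CT(\F)\otimes\CT(\G)\to\CT(\F\star\G)$. This map is bijective, since $R'$ is faithfully flat over $\Zl$.
\end{proof}

\section{Construction of the Action of the Dual Group}

In this section $\F$ is torsion-free, and we let $\hat G$ act on $M=\CT(\F)$. We obtain the raising operators from the line bundle $\mathcal L$, and the lowering operators from the Weyl group.

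Let $h_i$ act on $M_\mu$ by $\langle\alpha_i,\mu\rangle$. Let $c$ be cup product with the equivariant first Chern class of $\mathcal L$. It is an $R$-linear endomorphism of $M\otimes R$ of degree $2$, and it acts on $L_\mu$ as $q(\mu)$ by Lemma \ref{det}. For $v\in M_\mu$, \eqref{tri} shows that $cv-q(\mu)v$ lies in $\bigoplus_{\nu>\mu}M_\nu\otimes R$. Having degree $d(\mu)+2$, it lies in $\bigoplus_iM_{\mu+\alpha_i^\vee}$. So we may define operators $e_i$ of weight $\alpha_i^\vee$ on $M\otimes\Ql$ by
\begin{equation}\label{chern}
cv=q(\mu)v-\sum_in_ie_iv\qquad(v\in M_\mu).
\end{equation}

\begin{lemma}\label{raise}
Each $e_i^{(r)}$ preserves $M$. For $i\neq j$ we have $(\ad e_i)^{t}e_j=0$, where $t=1-\langle\alpha_i,\alpha_j^\vee\rangle$.
\end{lemma}

\begin{proof}
Let $v\in M_\mu$. By \eqref{tri}, its component in $L_\mu$ has the form $\sum_{\beta\ge0}v_\beta$, with $v_0=v$ and $v_\beta\in M_{\mu+\beta}\otimes R'$. Put $v_\beta=0$ for all other $\beta$. As $c$ acts on this component by $q(\mu)$, formula \eqref{chern} gives
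\begin{equation}\label{rec}
q(\beta)\,v_\beta=\sum_in_ie_i\,v_{\beta-\alpha_i^\vee}.
\end{equation}
Taking for $\beta$ the multiples of $\alpha_i^\vee$, we find $e_i^{(r)}v=\alpha_i^r\,v_{r\alpha_i^\vee}$. The left side lies in $M\otimes\Ql$ and the right side in $M\otimes R'$. By \eqref{gauss}, both lie in $M$.

The element $\beta=\alpha_j^\vee+t\alpha_i^\vee=s_i(\alpha_j^\vee-\alpha_i^\vee)$ is not proportional to a coroot, so $q(\beta)$ is not proportional to a root. Hence there is a point of $\X\otimes\mathbb Q$ at which $q(\beta)$ vanishes and no root does. Scale it so that $q(\alpha_i^\vee)$ takes the value $1$. Evaluation at this point is a homomorphism $R'\to\Ql$. Put $E=n_ie_i$ and $E'=n_je_j$. Then $v_{r\alpha_i^\vee}$ evaluates to $E^{(r)}v$. If $w_r$ denotes the value of $v_{\alpha_j^\vee+r\alpha_i^\vee}$, then \eqref{rec} becomes
$$
(r-t)\,w_r=E\,w_{r-1}+E'E^{(r)}v\qquad(0\le r\le t,\quad w_{-1}=0).
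$$
Apply $(-E)^{(t-r)}$ and sum over $r$. All terms involving the $w_r$ cancel, leaving $\sum_r(-E)^{(t-r)}E'E^{(r)}v=0$. This is the stated relation.
\end{proof}

\begin{lemma}\label{lower}
There is a unique operator $f_i$ of weight $-\alpha_i^\vee$ on $M\otimes\Ql$ with $[e_i,f_i]=h_i$. Each $f_i^{(r)}$ preserves $M$.
\end{lemma}

\begin{proof}
We drop the index $i$. A lift of the reflection $s=s_\alpha$ to $N_G(T)(\OO)$ normalizes $A$. It therefore defines a graded automorphism $s$ of $\HH_A(\F)=M\otimes R$, semilinear over $R$. This automorphism sends $L_\mu$ to $L_{s\mu}$, so it commutes with $c$. It induces the identity on $\HH^*(Gr,\F)=M$, because $L^+G$ is connected.

For $v\in M_\mu$, let $\sigma_rv$ be the component of $sv$ in $M_{\mu-r\alpha^\vee}\otimes R$. This defines $\sigma_r\in\End(M)\otimes R$, whose entries are homogeneous polynomials of degree $r$ in the simple roots. We have $\sigma_r=0$ for $r<0$, and $\sigma_0=1$.

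Let $J$ be the smallest upper set containing the string $\mu+\mathbb Z\alpha^\vee$, and let $J'$ be the complement of the string in $J$. Both are upper sets stable under $s$. By \eqref{tri}, $s$ and $c$ act on $(M_J/M_{J'})\otimes R$. For $\nu$ in the string and $w\in M_\nu$, they act by $sw=\sum_r\sigma_rw$ and $cw=q(\nu)w-n\,ew$. Comparing the components of $scv=csv$ in weight $\mu-r\alpha^\vee$ gives
$$
q(s\mu)\,\sigma_rv-n\,\sigma_{r+1}ev=q(\mu-r\alpha^\vee)\,\sigma_rv-n\,e\sigma_{r+1}v .
$$
Since $s\mu=\mu-\langle\alpha,\mu\rangle\alpha^\vee$ and $q(\alpha^\vee)=n\alpha$, this says
\begin{equation}\label{sigma}
[e,\sigma_{r+1}]=\alpha\,\sigma_r\,(h-r).
\end{equation}

Let $f$ be the coefficient of the variable $\alpha$ in $\sigma_1$. The case $r=0$ gives $[e,f]=h$, so $(e,h,f)$ makes $M\otimes\Ql$ an $\mathfrak{sl}_2$-module. Hence $\ad e$ is injective on endomorphisms of negative $h$-weight, and $f$ is unique. In any $\mathfrak{sl}_2$-module we have $[e,f^{(r+1)}]=f^{(r)}(h-r)$. By \eqref{sigma} and the same injectivity, induction gives $\sigma_r=\alpha^rf^{(r)}$. Since $\sigma_r$ has entries in $R$, the operator $f^{(r)}$ preserves $M$.
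\end{proof}

Call an object of $\Rep(\hat G)$ a \emph{lattice} if it is free over $\Zl$.

\begin{proposition}\label{action}
The grading and the operators $e_i,f_i$ make $\CT$ a monoidal functor from torsion-free objects of $\Sat$ to lattices in $\Rep(\hat G)$.
\end{proposition}

\begin{proof}
In a finite-dimensional $\mathfrak{sl}_2$-module, a vector of weight $a\le0$ is killed by $f$ if and only if it is killed by $e^{1-a}$, and symmetrically for weights $\ge0$. Apply this to the adjoint action of $(e_i,h_i,f_i)$, with $a=\langle\alpha_i,\alpha_j^\vee\rangle$ and $j\neq i$. Lemma \ref{raise} gives $[f_i,e_j]=0$. Exchanging $i$ and $j$ gives $[e_i,f_j]=0$, and hence $(\ad f_i)^{1-a}f_j=0$. The relations involving the $h_i$ follow from the grading. By Serre's presentation, we obtain a representation of $\hat G_{\Ql}$ on $M\otimes\Ql$, with weight spaces $M_\mu\otimes\Ql$.

The torus $\hat T$ preserves $M$. By the two lemmas, so do the root subgroups $x\mapsto\sum x^re_i^{(r)}$ and $x\mapsto\sum x^rf_i^{(r)}$, as group schemes over $\Zl$. Then so do the standard lifts of the simple reflections, and therefore all root subgroups. The matrix coefficients of $M$ thus lie in $\Zl[\hat G][1/\ell]$ and are regular on the big cell. The big cell is dense in the special fibre, which is reduced, so they lie in $\Zl[\hat G]$. Hence $\hat G$ acts on $M$.

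The construction is natural in $\F$. By Proposition \ref{monoidal} and the additivity of $q$, the operator $c$ of $\F\star\G$ is $c\otimes1+1\otimes c$. By \eqref{chern} the same formula holds for $e_i$, and by uniqueness it holds for $f_i$. So the isomorphism $\CT(\F)\otimes\CT(\G)\cong\CT(\F\star\G)$ is $\hat G$-equivariant.
\end{proof}

\section{Identification of the Categories}

We first show that the functor of Proposition \ref{action} is an equivalence, and then pass from torsion-free objects to all objects.

By Lemma \ref{standard}, the representations $\CT(\Delta_\lambda)\otimes\Ql$ and $\CT(\nabla_\lambda)\otimes\Ql$ have the character of $V_\lambda$, so both are isomorphic to $V_\lambda$. The canonical map $\Delta_\lambda\to\nabla_\lambda$ is a nonzero map of torsion-free objects. Schur's lemma gives:
\begin{equation}\label{isog}
\Delta_\lambda\to\nabla_\lambda\text{ is injective, and its cokernel is killed by a power of }\ell.
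\end{equation}

\begin{lemma}\label{full}
The functor of Proposition \ref{action} is fully faithful.
\end{lemma}

\begin{proof}
First tensor all Hom groups with $\Ql$. By \eqref{isog}, the composite \eqref{adj} becomes invertible. So $\F$ becomes the direct sum of $\Delta_\lambda(N)$ and the kernel of $\F\to\nabla_\lambda(N)$, which has smaller support. By induction, every object becomes a sum of objects $\Delta_\lambda$. These go to the pairwise distinct, absolutely irreducible $V_\lambda$, so our faithful functor becomes full.

Now let $\F,\G$ be torsion-free, and let $\phi:\CT(\F)\to\CT(\G)$ be equivariant. We have $\ell^n\phi=\CT(\psi)$ for some $n$ and some $\psi:\F\to\G$. The induced map $\F\to\G/\ell^n\G$ is killed by $\CT$, so it is zero. Thus $\psi$ factors through $\ell^n\G\cong\G$, and the resulting map induces $\phi$.
\end{proof}

\begin{lemma}\label{closed}
If the weights of a lattice $M$ generate $\X$, then $\hat G\to GL(M)$ is a closed immersion.
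\end{lemma}

\begin{proof}
Let $\kappa$ be $\bar{\mathbb F}_\ell$ or $\bar{\mathbb Q}_\ell$, and let $C$ be the scheme-theoretic kernel over $\kappa$. By hypothesis $C\cap\hat T_\kappa=1$. If the $\hat T$-stable space $\operatorname{Lie}C$ is nonzero, it must therefore contain a Chevalley root vector $X$. Then $X$ vanishes on $M\otimes\kappa$. So does $X^{(r)}$ for each $r\ge1$, because $\ell^r/r!\in\ell\Zl$. Hence $C$ contains a root subgroup. Being normal, it contains the opposite one as well, and thus the image of a coroot. This is a contradiction.

So $C$ is \'etale and normal, hence central, hence contained in $\hat T_\kappa$, hence trivial. Our map is thus a monomorphism. A monomorphism from a reductive group scheme to a separated group scheme of finite presentation is a closed immersion \cite[XVI, 1.5]{SGA3}, \cite[Theorem 5.3.5]{Co}.
\end{proof}

\begin{lemma}\label{surj}
Every lattice is isomorphic to $\CT(\F)$ for a torsion-free $\F$. Every object of $\Rep(\hat G)$ is a quotient of a lattice.
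\end{lemma}

\begin{proof}
Let $M=\CT(\bigoplus\Delta_\lambda)$, where $\lambda$ runs over a finite set of dominant coweights that generates $\X$ and is stable under $-w_0$. Its weights sum to zero. By Lemma \ref{closed}, $\hat G$ is closed in $SL(M)$, so the matrix coefficients of $M$ generate the ring $\Zl[\hat G]$. In other words, the regular representation is the sum of the images of equivariant maps from tensor powers of $M$.

Let $V\in\Rep(\hat G)$. The coaction embeds $V$ in $V\otimes\Zl[\hat G]$, where $\hat G$ acts on the second factor only, and the counit splits this embedding over $\Zl$. Choose a finite sum $Q$ of tensor powers of $M$ and an equivariant map $\pi:Q\to V\otimes\Zl[\hat G]$ whose image contains $V$. Then $V=Q'/Q''$, where $Q'=\pi^{-1}(V)$ and $Q''=\ker\pi$. This proves the second assertion.

If $V$ is a lattice, then $Q/Q'$ and $Q'/Q''$ are torsion-free. By complete reducibility over $\Ql$, a subrepresentation of a lattice with torsion-free quotient is the kernel of an equivariant endomorphism. Now $Q=\CT(\G)$ for a torsion-free $\G$, since $\CT$ is monoidal. By Lemma \ref{full} and exactness, $Q''\subset Q'$ come from subobjects $\G''\subset\G'$ of $\G$. Then $V=\CT(\G'/\G'')$.
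\end{proof}

\begin{lemma}[{cf.\ \cite[Proposition 10.1]{MV}}]\label{cover}
Every object of $\Sat$ is a quotient of a torsion-free object.
\end{lemma}

\begin{proof}
By Lemma \ref{proj}, it suffices to show that a projective object $P$ of $\Sat_Z$ is torsion-free. We use induction on the number of orbits in $Z$. Let $Gr_\lambda$ be open in $Z$, with complement $Y$, and write $j_\lambda^*P=N[d(\lambda)]$. The functor $\Hom(N,-)=\Hom(P,\nabla_\lambda(-))$ is exact by Lemma \ref{standard}, so $N$ is free. Then $\Delta_\lambda(N)$ is torsion-free, and it injects into $P$ by \eqref{adj} and \eqref{isog}. The cokernel lies in $\Sat_Y$ and represents the restriction of $\Hom(P,-)$ to $\Sat_Y$. It is therefore projective there, and torsion-free by induction. So $P$ is torsion-free.
\end{proof}

We can now prove Theorem \ref{main}, together with its symmetric form \cite[\S8]{Yu}.

\begin{thm}
For $\Lambda=\Zl$ and $\Lambda=\Fl$, the functor $\HH^*(Gr,-)$ lifts to a monoidal equivalence $P_{L^+G}(Gr_G,\Lambda)\simeq\Rep(\hat G_\Lambda)$. Convolution has a unique commutativity constraint that induces $a\otimes b\mapsto b\otimes a$ on cohomology, and with it this is an equivalence of tensor categories.
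\end{thm}

\begin{proof}
Let $\Lambda=\Zl$, and recall that $\HH^*\cong\CT$ by Proposition \ref{split}. For each $\F\in\Sat$ choose a surjection $\F_0\to\F$ with $\F_0$ torsion-free. Its kernel is torsion-free, so $\CT(\F)$ is a quotient representation of $\CT(\F_0)$. Given a morphism $\F\to\G$, the object $\F_0\times_\G\G_0$ is torsion-free, surjects onto $\F_0$, and maps to $\G_0$. It follows that $\CT(\F)\to\CT(\G)$ is equivariant. In particular the action does not depend on $\F_0$, and we have an exact faithful functor $\CT:\Sat\to\Rep(\hat G)$.

Every representation is the cokernel of a map of lattices. So $\CT$ is essentially surjective, by Lemmas \ref{full} and \ref{surj}.

For fullness, let $\phi:\CT(\F)\to\CT(\G)$ be equivariant. By the same lemmas, the lattice $\CT(\F_0)\times_{\CT(\G)}\CT(\G_0)$ and its projections come from a torsion-free $\mathcal H$ with maps to $\F_0$ and $\G_0$. The map $\mathcal H\to\F$ is surjective, and its kernel maps to zero in $\G$, since both statements hold after applying $\CT$. The resulting map $\F\to\G$ induces $\phi$.

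The bifunctors $\CT(\F)\otimes\CT(\G)$ and $\CT(\F\star\G)$ are right exact in each variable. Taking cokernels therefore extends the isomorphism of Proposition \ref{action} to all objects, and the fibre products above show that the extension is natural. The associativity and unit axioms pass to quotients. This proves the first assertion for $\Zl$. For $\Fl$, restrict to the objects killed by $\ell$ on both sides and use Lemma \ref{coeff}(2).

Finally, $a\otimes b\mapsto b\otimes a$ is a morphism of representations. By full faithfulness it lifts uniquely to a commutativity constraint for $\star$.
\end{proof}

\end{document}
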